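# Truth and disjunction without exponentiation, numerals or regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat and Pakhomov proved that compositional truth over IΔ₀+Exp with disjunctive correctness is the theory CT₀[PA]. We prove this over Buss's theory S¹₂, assuming only half of disjunctive correctness, or only that truth is truth-functional. We extend the theorem to satisfaction classes and to term-based truth without regularity. In the last setting even Δ₀-induction was not known to be nonconservative. With numeral-based axioms, the assumption that all propositional tautologies are true also suffices over S¹₂. For satisfaction classes in a relational language, however, that assumption is conservative. This answers a question of Cieśliński.

## 1. Background and results

### 1.1 The theories

The logical primitives are ¬, ∨ and ∃. Long disjunctions are grouped to the left, and ⋀ abbreviates ¬⋁¬. The value of a closed term $t$ is $t^\circ$.

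There are three common formulations of compositional truth over an arithmetical theory $B$. In each, the new predicate holds only of objects of the appropriate syntactic kind, is correct on atomic formulas, and commutes with ¬ and ∨. No induction is assumed for it.

- **Numerals.** $\mathsf{CT}^-_{\rm num}[B]$ has the axiom $T(\exists v\varphi)\leftrightarrow\exists a\,T\varphi(\underline a)$.
- **Terms.** $\mathsf{CT}^-_{\rm term}[B]$ says that $T(\exists v\varphi)$ holds iff $T\varphi(t)$ holds for some closed term $t$.
- **Satisfaction.** $\mathsf{CS}^-[B]$ has a predicate $S(\varphi,\alpha)$, where $\alpha$ is a coded assignment to the free variables of $\varphi$. Its quantifier axiom is $S(\exists v\varphi,\alpha)\leftrightarrow\exists a\,S(\varphi,\alpha[v\mapsto a])$. Assignments with larger domains are tacitly restricted. The language may be functional or purely relational.

$\mathsf{CT}_0[\mathsf{PA}]$ is the numeral formulation over PA, with the usual unary numerals, plus Δ₀-induction in the language with $T$. The *regularity* axiom REG says that $T\varphi(\bar s)\leftrightarrow T\varphi(\bar t)$ whenever the coded sequences of closed terms $\bar s,\bar t$ have the same values. We never assume it.

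We consider three principles. For satisfaction, read "formulas under one common assignment" for "sentences".

- **DC-out.** A true disjunction of a coded sequence of sentences has a true disjunct. Together with its converse, this is disjunctive correctness, DC.
- **TF** (truth-functionality). If $F$ is a coded propositional formula and $T\chi_i\leftrightarrow T\chi_i'$ for all $i$, then $TF(\bar\chi)\leftrightarrow TF(\bar\chi')$.
- **PS** (propositional soundness). Every sentence that is a propositional tautology is true.

TF does not say which truth function $F$ computes.

### 1.2 Previous results

Compositional truth alone is conservative over PA [KKL, EV], whereas $\mathsf{CT}_0[\mathsf{PA}]$ proves Con(PA) [WŁ, Ł]. In the numeral formulation, each of the following is known to yield $\mathsf{CT}_0[\mathsf{PA}]$:

- DC over IΔ₀+Exp (Enayat and Pakhomov [EP]);
- DC-out over PA (Cieśliński, Łełyk and Wcisło [CŁW], who remark that IΔ₀+Exp suffices);
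- PS with quantifier-free correctness over PA (Wcisło [W]);
- PS alone over PA (Cieśliński [C]).

These papers leave the following questions open.

1. Does the Enayat–Pakhomov theorem hold for satisfaction classes? [EP, Question 5.1]
2. Does DC yield internal induction over S¹₂? [EP, Question 5.2]
3. In the term formulation without REG, is Δ₀-induction for $T$ nonconservative over PA? This was raised in [CŁW] and is restated as open in [C, §4.2].
4. Is PS conservative for satisfaction classes over relational PA? [C, Question 2]

### 1.3 New results

Let $B_0$ be either S¹₂ in Buss's language or IΔ₀+Ω₁ in the usual language. PA means full induction in the chosen language. Unary numerals need not exist in $B_0$, so over $B_0$ we use binary ones:
$$\underline0=0,\quad \underline1=S0,\quad \underline{2a}=SS0\cdot\underline a,\quad \underline{2a+1}=S\,\underline{2a}\qquad(a\ge1).$$
In Buss's language, the closed terms in the axioms are restricted to those that have a coded evaluation. This restriction is vacuous once exponentiation is total.

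**Theorem 1.** *Let $U$ be $\mathsf{CT}^-_{\rm num}[B_0]$, $\mathsf{CT}^-_{\rm term}[B_0]$ or $\mathsf{CS}^-[B_0]$. Let $\Pi$ be DC-out or TF. In the numeral case, $\Pi$ may also be PS.*

*(a) $U+\Pi$ is the same theory as $U+\mathsf{PA}$ plus Δ₀-induction for the truth or satisfaction predicate.*

*(b) $U+\Pi$ defines a predicate satisfying $\mathsf{CT}_0[\mathsf{PA}]+\mathsf{REG}$, and has exactly the arithmetical theorems of $\mathsf{CT}_0[\mathsf{PA}]$. In particular it proves Con(PA).*

*(c) $\mathsf{CT}^-_{\rm num}[B_0]+\Pi$ is the same theory as $\mathsf{CT}_0[\mathsf{PA}]$.*

This answers questions 1–3 positively. It lowers the base theory in the theorems of [EP], [CŁW] and [C] to polynomial-time arithmetic. To my knowledge the result for TF is new even over PA.

The next theorem shows that the satisfaction case of Theorem 1 cannot be extended to PS.

**Theorem 2.** *Let $B$ be any theory in the relational language of arithmetic that contains IΔ₀+Exp. Then $\mathsf{CS}^-[B]+\mathsf{PS}$ is conservative over $B$. This remains true if $S(\varphi,\alpha)$ is required to depend only on the sentence $\varphi[\alpha]$ obtained by replacing each free variable $v$ by a new constant $c_{\alpha(v)}$.*

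This answers question 4. Together with [C], it shows that the conservativity of PS is not invariant under passing between the functional and relational presentations of PA with their usual truth theories. I do not settle whether PS is conservative in the term formulation [C, Question 1].

## 2. Proof of Theorem 1

We treat the three formulations together. In the satisfaction case, $T\varphi$ means $S(\varphi,\alpha)$ for the assignment at hand. A "numeral" $\underline i$ is then a fresh variable $z_i$, and the assignment is extended by $z_i\mapsto i$.

For each standard formula $\varphi$, external induction on $\varphi$ gives
$$T\varphi(\bar t)\leftrightarrow\varphi(\bar t^{\,\circ}).\tag{1}$$

Let SInd$(c)$ be the following statement: for every coded sequence of sentences $\varphi_0,\dots,\varphi_c$, if $T\varphi_0$ and $T\varphi_i\to T\varphi_{i+1}$ for all $i<c$, then $T\varphi_c$. Let SInd be $\forall c\,$SInd$(c)$.

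Write $\exp_n$ for $n$-fold exponentiation to base 2. Call $c$ *small* if $\exp_3(c)$ exists.

**Lemma 3.** *$U+\Pi$ proves SInd$(c)$ for all small $c$.*

*Proof.* We may assume $c\ge1$. We first construct sentences $D(\chi_0,\dots,\chi_{n-1})$, for $n\le c$, with two properties:

- (i) If $D(\bar\chi)$ is true, then some $\chi_i$ is true.
- (ii) If $D(\chi_0,\dots,\chi_{n-1})$ or $\chi_n$ is true, then $D(\chi_0,\dots,\chi_n)$ is true.

For the empty sequence, $D$ is a fixed false sentence ⊥.

*Case DC-out.* Take $D(\bar\chi)=\bigvee_i\chi_i$.

*Case TF.* Put $K(\chi)=\neg(\chi\vee\bot)$. By TF, the truth value of $K^m(\chi)$ is a function $g_m$ of the truth value of $\chi$. The sentences $K^m(\bot)$ and $K^m(K(\bot))=K(K^m(\bot))$ have opposite truth values. Thus $g_m$ permutes the two truth values, and its square is the identity:
$$TK^{2m}(\chi)\leftrightarrow T\chi.\tag{2}$$

Define $F_0=\bot$ and $F_{i+1}=K(\neg(F_i\vee q_i))$. Suppose that all the sentences $q_i$ with $i<n$ are false, except possibly $q_a$. By TF we may replace each $q_i$ with $i\ne a$ by ⊥. After this replacement,
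$$F_a=K^{2a}(\bot)\quad\text{and}\quad F_n=K^{2(n-a-1)}(F_{a+1}).$$
By (2), $F_a$ is false, so $F_{a+1}$ and $F_n$ have the truth value of $q_a$.

Now let $x$ be a fresh variable and put
$$D(\bar\chi)=\exists x\,F_n\big(x=\underline0\wedge\chi_0,\ \dots,\ x=\underline{n-1}\wedge\chi_{n-1}\big).$$
Whatever numeral, term or value is given to $x$, at most one of the equations is true. Hence $D(\bar\chi)$ is true iff some $\chi_i$ is true.

*Case PS, numeral formulation.* We adapt Cieśliński's selectors [C, Lemma 2] to binary numerals. Let $d(x)$ be the term $SS0\cdot x$, and let $t_i=\underline{2^i}$. Then $d^k(t_i)$ is literally $t_{i+k}$. Let $N=c!$, let $q_k$ be the sentence $t_k=t_c$, and put
$$\eta_j(x)=\bigwedge_{k\le c+N}\big(d^k(x)=t_c\leftrightarrow q_{j+k}\big),\qquad \theta(x)=\bigvee_{j<n}\big(\eta_j(x)\wedge\chi_j\big).$$

The sentence $\eta_i(t_i)$ is a tautology. Suppose $i,j\le c$ are distinct and a Boolean valuation satisfies $\eta_j(t_i)$. It then gives $q_m$ and $q_{m+|i-j|}$ the same value whenever $c\le m\le c+N$. Since $|i-j|$ divides $N$, it gives $q_c$ and $q_{c+N}$ the same value. So for $i<n$,
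$$q_c\wedge\neg q_{c+N}\to(\theta(t_i)\leftrightarrow\chi_i)$$
is a tautology with a true antecedent. By PS, $T\theta(t_i)\leftrightarrow T\chi_i$. Put
$$D(\bar\chi)=\exists x\big(\exists i<\underline n\,(x=2^i)\wedge\theta(x)\big).$$
By (1), this is true iff some $\chi_i$ is true.

*Deriving SInd$(c)$.* This is the Yablo argument of [CŁW]. Let $\varphi_0,\dots,\varphi_c$ satisfy the hypothesis of SInd$(c)$. Define
$$D_j=D(\psi_0,\dots,\psi_{j-1}),\qquad \psi_j=\neg\varphi_j\wedge\neg D_j .$$
Suppose $\psi_j$ is true. Then $\varphi_j$ is false, so $j>0$ and $\varphi_{j-1}$ is false. Also $D_j$ is false, so $D_{j-1}$ and $\psi_{j-1}$ are false by (ii). But the falsity of $\varphi_{j-1}$ and $D_{j-1}$ makes $\psi_{j-1}$ true, a contradiction.

So no $\psi_j$ is true, and $D_c$ is false by (i). Since $\psi_c$ is false, $\varphi_c$ is true.

*Formalization in $B_0$.* In each case $D(\bar\chi)$ contains each $\chi_i$ once. The lengths therefore satisfy $|\psi_j|\le m+\sum_{i<j}|\psi_i|$, where $m$ is polynomial in $c!$ and the length of the input. Hence $|\psi_j|\le2^jm$. Since $c!\le\exp_2(c)$, all the constructions take polynomial time when $\exp_3(c)$ is supplied as an extra input. The syntactic identities, the length bounds and the claims about a given Boolean valuation use only induction for polynomial-time predicates without $T$. This is available in $B_0$. ∎

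**Lemma 4.** *$U+\Pi$ proves PA, and hence SInd.*

*Proof.* Call an arithmetically definable class, with parameters, *inductive* if it contains 0 and is closed under successor. By (1) and Lemma 3, every inductive class contains every small number.

We use Solovay's shortening of cuts. If $I$ is inductive, then $I'=\{x:\forall y\in I\ (x+y\in I)\}$ is a subclass of $I$ that contains 1 and is closed under addition. So $\{x:2^x\text{ exists and lies in }I'\}$ is inductive.

Given an inductive $I$, apply this three times, starting from $I_0=\{x:\forall y\le x\ (y\in I)\}$. We obtain an inductive $J$ such that $\exp_3(x)\in I_0$ for all $x\in J$.

Let $a$ be arbitrary, and let $c=|||a|||$ be its thrice-iterated binary length. Then $\exp_2(c)\le2(2|a|+1)^2$, so $B_0$ proves that $c$ is small. Thus $c\in J$ and $a\le\exp_3(c)\in I_0$, whence $a\in I$. This proves PA, and in PA every number is small. ∎

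The next three lemmas assume only PA, SInd and the compositional axioms. They also hold with unary numerals.

**Lemma 5.** *DC holds, and the restriction of $T$ (or $S$) to any bounded set is coded. Consequently Δ₀-induction holds for it.*

*Proof.* Apply SInd to the partial disjunctions, starting at a true disjunct, to get one half of DC. Apply it to their negations to get the other half. Long conjunctions are then evaluated correctly too.

Given $\varphi_0,\dots,\varphi_c$, let $\varphi_i^b$ be $\varphi_i$ if bit $i$ of $b$ is 1, and $\neg\varphi_i$ otherwise. The sentence
$$\delta_j=\bigvee_{b<2^{j+1}}\ \bigwedge_{i\le j}\varphi_i^b$$
is true iff the truth values of $\varphi_0,\dots,\varphi_j$ are coded by some $b$. By SInd, $\delta_c$ is true. This proves the coding claim for $T$, and for $S$ under any one assignment.

To code $S$ on all pairs $(\varphi,\alpha)$ below a bound, take fresh variables $z_a$ for all the values $a$ involved, and put $\beta(z_a)=a$. If $\varphi$ has free variables $v_1,\dots,v_m$, define
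$$\varphi^{0}=\varphi,\qquad\varphi^{j}=\exists v_j\,(v_j=z_{\alpha(v_j)}\wedge\varphi^{j-1}).$$
Consecutive formulas have the same truth value under $\alpha\cup\beta$. So SInd gives $S(\varphi,\alpha)\leftrightarrow S(\varphi^m,\beta)$. This reduces all the pairs to the one assignment $\beta$.

Finally, on a bounded range of arguments, a Δ₀ formula consults the predicate only on a bounded set. Replace the predicate by its code and use arithmetical induction. ∎

The next proof uses nonstandard partial truth definitions, as in [WŁ]. We write them so that their truth depends only on the value of their argument. This removes the need for REG in the term formulation.

**Lemma 6.** *Some definable predicate $T'$ satisfies $\mathsf{CT}_0[\mathsf{PA}]+\mathsf{REG}$.*

*Proof.* Let $\Theta(X,x)$ be a standard formula saying that $x$ is a sentence of the functional language of one of the following kinds:

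- a true atomic sentence;
- $\neg\psi$ with $\psi\notin X$;
- $\psi\vee\chi$ with $\psi\in X$ or $\chi\in X$;
- $\exists v\psi$, where some instance of $\psi$ by a unary numeral is in $X$.

Write every formula involving set symbols so that they occur only in the form $X(y)$, for one fixed variable $y$ different from $x$. Define
$$\sigma_0(y)=\neg\,y=y,\qquad\sigma_{n+1}(y)=\exists x\,\big(x=y\wedge\Theta(\sigma_n,x)\big),$$
and put $X_n=\{a:T\sigma_n(\underline a)\}$.

The only free occurrence of $y$ in $\sigma_{n+1}$ is in the equation $x=y$. So the compositional axioms alone give $T\sigma_n(t)\leftrightarrow t^\circ\in X_n$ for every closed term $t$. External induction on a standard formula $\Phi$ now gives
$$T\,\Phi(\sigma_{n_1},\dots,\sigma_{n_r},\bar t)\leftrightarrow\Phi(X_{n_1},\dots,X_{n_r},\bar t^{\,\circ}).\tag{3}$$

In particular, $X_{n+1}=\{x:\Theta(X_n,x)\}$. Moreover, (3) and SInd give induction on $n$ for every property $\Phi(X_m,X_n,X_{n+1},m,n)$ with $\Phi$ standard and $m$ fixed.

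Let $h(\varphi)$ be the syntactic height of $\varphi$, with atomic formulas at height 0. If $h(\varphi)\le n$, then $\Theta(X,\varphi)$ depends only on the restriction of $X$ to sentences of height less than $n$. Three inductions on $n$ therefore show:

- $X_n$ and $X_{n+1}$ agree on sentences of height less than $n$;
- for $n\ge m$, $X_n$ and $X_m$ agree on sentences of height less than $m$;
- $X_n$ satisfies REG for formulas of height less than $n$.

For sentences $\varphi$, define $T'\varphi$ to mean $\varphi\in X_{h(\varphi)+1}$. Then $T'$ agrees with each $X_n$ below height $n$, so it is compositional and regular. It is coded on bounded sets by Lemma 5, so it satisfies Δ₀-induction. ∎

For unary numerals, the next lemma is essentially contained in Łełyk's work [Ł]. We need it for binary numerals as well.

**Lemma 7.** *In the numeral formulation, $T=T'$.*

*Proof.* Fix a sentence $\varphi$ of height less than $n$. For each subformula $\psi(v_1,\dots,v_m)$, let $\psi^\sharp(\bar v)$ be
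$$\exists s\Big(\bigwedge_{j}(s)_{\underline j}=v_j\ \wedge\ \text{“the numerical instance of }\psi\text{ given by }s\text{ is in }X_n\text{”}\Big).$$
Here $X_n$ is expressed by $\sigma_n$, and bound variables are chosen to avoid capture. By DC and (3), $T\psi^\sharp(\underline{\bar a})\leftrightarrow T'\psi(\underline{\bar a})$ for every coded tuple $\bar a$. Put
$$\rho_\psi=\forall b\ \forall v_1<b\cdots\forall v_m<b\ (\psi\leftrightarrow\psi^\sharp).$$

For a fixed value of $b$, the sentences that arise from instantiating the bounded quantifiers by numerals below $b$ form a bounded set. Since $T$ is coded on this set, arithmetical induction shows that $T$ commutes with the whole block of bounded quantifiers. Hence $\rho_\psi$ is true iff $T$ and $T'$ agree on all numerical instances of $\psi$.

Because $T'$ is regular, it satisfies the same compositional axioms as $T$. So this agreement holds for atomic formulas, and passes to any formula from its immediate subformulas. The set of subformulas $\psi$ with $T\rho_\psi$ is coded. By induction it contains $\varphi$. ∎

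*Proof of Theorem 1.* Lemmas 4 and 5 give one inclusion in (a). Conversely, Δ₀-induction implies SInd. So by Lemma 5, the truth values of the Boolean constituents of any coded family of sentences form a coded Boolean valuation. DC-out, TF and PS follow by arithmetical induction.

By Lemmas 6 and 7, both theories in (c) prove REG. Under REG, the quantifier axioms for unary and binary numerals are equivalent. So (c) follows from (a).

Lemma 6 gives the definability claim in (b), and hence one inclusion between the arithmetical theorems. For the other, $\mathsf{CT}_0[\mathsf{PA}]$ proves REG and therefore the term axioms. It also defines a Δ₀-inductive satisfaction predicate, by substituting numerals for free variables and reading relational atoms as the corresponding functional ones. Finally, $\mathsf{CT}_0[\mathsf{PA}]$ proves Con(PA) by [WŁ]. ∎

## 3. Proof of Theorem 2

Extend the arithmetized relational language by a constant $c_a$ for each number $a$. In this section "sentence" refers to that language. *Prime* sentences are atomic or begin with ∃, and they serve as propositional atoms. *Depth* means quantifier depth.

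It suffices to prove the following.

**Proposition 8.** *Every countable $M\models B$ is elementarily equivalent to a model with a set $T$ of sentences that is correct on atomic sentences, commutes with ¬ and ∨, contains all tautologies, and satisfies $T(\exists v\varphi)\leftrightarrow\exists a\,T\varphi(c_a)$.*

Indeed, $S(\varphi,\alpha):\Leftrightarrow T(\varphi[\alpha])$ then satisfies $\mathsf{CS}^-[B]$. It satisfies PS because $\varphi[\alpha]$ is a tautology whenever $\varphi$ is.

The plan is as follows. In an auxiliary model $M^*$ we build a set $\Gamma$ of sentences that respects propositional logic everywhere, but obeys the quantifier axiom only at certain depths. We then embed $M$ into those depths by a map $\iota$ that has a left inverse $\lambda$, and pull $\Gamma$ back. The set $\Gamma$ does not distinguish constants with the same image under $\lambda$. So every existential witness can be replaced by one in the range of $\iota$.

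### 3.1 Valuations

In §§3.1–3.2, fix countable models $M,M^*$ of $B$ and an arbitrary function $\lambda:M^*\to M$. Sentences are those of $M^*$. "Finite" is meant externally.

Choose a representative in each fibre of $\lambda$, and let $r(i)$ be the representative of the fibre of $i$. For finite $A\subseteq M^*$, let $\varphi^A$ result from $\varphi$ by replacing $c_i$ with $c_{r(i)}$ for every $i\in A$. This operation is definable in $M^*$ with parameters. It preserves depth and primeness and commutes with the connectives. If $A\subseteq A'$, then $(\varphi^A)^{A'}=\varphi^{A'}$.

Call a set $\Gamma$ of sentences *consistent* if, for every finite $\Gamma_0\subseteq\Gamma$ and every finite $A$, the set $\Gamma_0^A$ is propositionally satisfiable in the sense of $M^*$.

If $A\subseteq A'$ and $\Gamma_0^{A'}$ is satisfiable, then so is $\Gamma_0^A$: pull back the satisfying assignment. It follows that if $\Gamma$ is consistent, then so is $\Gamma\cup\{\varphi\}$ or $\Gamma\cup\{\neg\varphi\}$. Otherwise the unions of the finite sets witnessing the two inconsistencies would witness the inconsistency of $\Gamma$.

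For a possibly empty initial segment $I$ of $M^*$, an *$I$-valuation* is a maximal consistent set of sentences with depth in $I$. It is *total* if $I=M^*$. Valuations restrict to smaller initial segments and extend to larger ones. The union of a chain of valuations is a valuation.

A total valuation commutes with ¬ and ∨ and contains all tautologies. No valuation separates sentences $\varphi,\psi$ with $\varphi^A=\psi^A$. Taking $A=\{i,j\}$ gives
$$\lambda(i)=\lambda(j)\ \Longrightarrow\ \big(\varphi(c_i)\in\Gamma\iff\varphi(c_j)\in\Gamma\big).\tag{4}$$

Say that $\Gamma$ is *correct at 0* if, for all atomic sentences,
$$R(c_{i_1},\dots,c_{i_n})\in\Gamma\iff M\models R(\lambda i_1,\dots,\lambda i_n).$$
Say that it is *correct at $d>0$* if, for all sentences $\exists v\varphi$ of depth $d$,
$$\exists v\varphi\in\Gamma\iff\varphi(c_i)\in\Gamma\text{ for some }i\in M^*.$$
Correctness at $d$ depends only on sentences of depth at most $d$.

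**Lemma 9.** *If $d\notin I$, every $I$-valuation extends to a total valuation that is correct at $d$.*

*Proof.* First extend it to a $[0,d)$-valuation. For each prime sentence of depth $d$, add that sentence or its negation, as correctness requires.

Two such primes with the same image under $(\cdot)^A$ receive the same sign. For $d=0$ this holds because $\lambda\circ r=\lambda$. For $d>0$, the equality $(\exists v\varphi)^A=(\exists v\psi)^A$ implies $\varphi(c_i)^A=\psi(c_i)^A$ for every $i$.

Primes of depth $d$ do not occur in sentences of smaller depth. So the enlarged set is consistent, and it extends to a total valuation. ∎

### 3.2 Correctness along a tree

Iterating Lemma 9 gives correctness on any well-ordered set of depths. We need certain ill-founded sets as well.

Fix a labelling $\ell:\mathbb Q\to M$ in which every label occurs densely. Call a nonempty set $R\subseteq\mathbb Q$ *rich* if every label occurs in $R$ below each point of $R$, above each point of $R$, and between any two points of $R$. Every countable linear order labelled by elements of $M$ embeds into every rich set, by choosing images one at a time.

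The next lemma is a labelled form of the López-Escobar–Morley theorem on the undefinability of well-order (see [K]).

**Lemma 10.** *Let $R$ be rich. Let $\mathcal A\subseteq\mathcal P(R)$ be analytic and contain all well-ordered subsets of $R$. Then some member of $\mathcal A$ has a rich subset. The same holds with the order reversed.*

*Proof.* Write $\mathcal A=g(\omega^\omega)$ with $g$ continuous. For $\alpha<\omega_1$, call a set *$\alpha$-long* if it contains $\alpha$ successive blocks, each containing every label.

Call a pair $(s,F)$, with $s\in\omega^{<\omega}$ and $F\subseteq R$ finite, *good* if for every $\alpha<\omega_1$ there is $z\supset s$ such that $F\subseteq g(z)$ and $g(z)$ is $\alpha$-long in each of the $|F|+1$ open intervals determined by $F$. The pair $(\emptyset,\emptyset)$ is good, since $R$ has well-ordered $\alpha$-long subsets.

Let $(s,F)$ be good, let $J$ be one of its intervals, and let $a$ be a label. For each $\alpha$, choose $z_\alpha$ witnessing goodness for $\alpha+1+\alpha$. Choose $q_\alpha$ with label $a$ in the middle block within $J$. Uncountably many $\alpha$ give the same pair $(s',q)=(z_\alpha{\restriction}(|s|+1),\,q_\alpha)$. Then $(s',F\cup\{q\})$ is good.

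Iterating with bookkeeping gives an increasing sequence of good pairs $(s_n,F_n)$ such that $\bigcup_nF_n$ is rich. Put $z=\bigcup_ns_n$. For each $q\in\bigcup_nF_n$, the point $z$ is a limit of points $z'$ with $q\in g(z')$. By continuity, $q\in g(z)$. Reversing the order does not affect the argument. ∎

Define *full* subsets of $\mathbb Q^k$ by recursion. The one-point set $\mathbb Q^0$ is full. A set $Z\subseteq\mathbb Q^{k+1}$ is full if its set $R$ of first coordinates is rich and each section $Z_q=\{\nu:q^\frown\nu\in Z\}$ with $q\in R$ is full.

A finite family of maps $e_p:Z\to M^*$ $(p\in P)$ is *homogeneous* if, for $\nu<_{\rm lex}\nu'$, the order relation ($<$, $=$ or $>$) between $e_p(\nu)$ and $e_{p'}(\nu')$ depends only on $p$, $p'$ and the first position at which $\nu$ and $\nu'$ differ. Homogeneity passes to subfamilies, full subsets and sections.

**Lemma 11.** *Let $(e_p)_{p\in P}$ be homogeneous on a full set $Z\subseteq\mathbb Q^k$. Let $\Gamma$ be an $I$-valuation, where $I$ lies below all values of the $e_p$. Then there are a full $Z'\subseteq Z$ and a total valuation extending $\Gamma$ that is correct at $e_p(\nu)$ for all $p\in P$ and $\nu\in Z'$.*

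*Proof.* We use induction on $k$. For $k=0$, apply Lemma 9 to the finitely many values in increasing order, each time restricting the valuation to the depths up to the value just treated.

Let $k>0$. Let $R$ be the set of first coordinates of $Z$, and put $E_p(q)=\{e_p(q^\frown\nu):\nu\in Z_q\}$. By homogeneity, for each $p$ either $e_p$ is constant, or the sets $E_p(q)$ strictly increase with $q$, or they strictly decrease. Let $H_p$ be the convex hull of the range of $e_p$.

For $p,p'\in P$, there is one order relation between the elements of $E_p(q)$ and those of $E_{p'}(q')$ when $q<q'$, and one when $q>q'$. Since $R$ is dense and has no endpoints, the possibilities are these.

- One of the two relations is equality. Then $e_p$ and $e_{p'}$ are constant and equal.
- Both relations are $<$. Each element of $E_p(q)$ is at most some element of a set $E_p(q'')$ with $q''\ne q$, so the inequality also holds when $q=q'$. Hence $H_p<H_{p'}$. The case where both are $>$ is symmetric.
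- The two relations are opposite strict inequalities. Then $H_p=H_{p'}$, and the sets $E_p(q)\cup E_{p'}(q)$ strictly increase with $q$ or strictly decrease with $q$.

Thus the hulls are pairwise equal or disjoint. Group the indices by their hulls, and treat the finitely many groups in increasing order. After each group, keep the full subset obtained, and restrict the valuation to the downward closure of that group's hull. It therefore suffices to treat one group.

If the group is constant, use Lemma 9. Otherwise put $E(q)=\bigcup_pE_p(q)$, and suppose first that these sets strictly increase with $q$.

Let $\mathcal A$ consist of the sets $W\subseteq R$ for which there exist a total valuation $\Gamma'\supseteq\Gamma$ and full sets $Z'_q\subseteq Z_q$ $(q\in W)$ such that $\Gamma'$ is correct at every $e_p(q^\frown\nu)$ with $q\in W$ and $\nu\in Z'_q$. All the underlying sets are countable, and the conditions on $W$, $\Gamma'$ and $(Z'_q)$ are Borel. So $\mathcal A$ is analytic.

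Every well-ordered $W$ belongs to $\mathcal A$, by transfinite recursion along $W$. At stage $q$, the union of $\Gamma$ and the earlier valuations is a valuation on an initial segment below $E(q)$. Apply the induction hypothesis to the section $Z_q$, and restrict the resulting valuation to the downward closure of $E(q)$. At the end, extend the union to a total valuation.

By Lemma 10, some $W\in\mathcal A$ has a rich subset $R'$. Its witnesses give the required valuation, with $Z'=\{q^\frown\nu:q\in R',\ \nu\in Z'_q\}$. The decreasing case is the same, with the order of $R$ reversed. ∎

### 3.3 Finite approximations to an embedding

We need a standard Ramsey fact, which underlies Shelah's tree indiscernibles (see [KKS]).

**Lemma 12.** *For every finite colouring of the pairs of leaves of the tree $\mathbb Q^{\le k}$ and every $n$, there is an $n$-branching subtree of height $k$ in which the colour of a pair depends only on the level at which it splits.*

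*Proof.* We prove the version for sufficiently widely branching finite trees. By iterated pigeonhole, a colouring of single leaves is constant on a large subtree.

Consequently, a colouring of the pairs with one leaf in each of two trees can be made constant on large subtrees. To do this, shrink the first tree to a fixed large size. Colour each leaf of the second by its vector of colours, and make this colouring constant. Then make the resulting colouring of the first tree constant.

Now use induction on $k$. Keep a fixed large number of children of the root. Shrink the trees above them so that each satisfies the induction hypothesis and the colour between any two of them is constant. Finish by applying pigeonhole and Ramsey's theorem to the children. ∎

Let $\Delta$ be the finite set of definable relations consisting of equality, being 0, being a sentence, being a tautology, and the graphs of the following operations: depth, negation, disjunction, $(v,\varphi)\mapsto\exists v\varphi$, $(\varphi,v,a)\mapsto\varphi(c_a/v)$, and $\bar a\mapsto R(c_{a_1},\dots,c_{a_n})$ for each relation symbol $R$.

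Given $(M,M^*,\lambda,\Gamma)$, consider a game $G_k$ with $k$ rounds. In round $j$, player I chooses $a_j\in M$. Player II must answer with $i_j\in M^*$ such that $\lambda(i_j)=a_j$ and $\Gamma$ is correct at $i_j$. She wins if she always answers and the correspondence $a_j\mapsto i_j$ preserves the relations in $\Delta$ and their negations.

**Lemma 13.** *For every countable $M\models B$ and $k\ge1$, there are a countable $M^*\equiv M$, a map $\lambda:M^*\to M$ and a total valuation $\Gamma$ for which II has a winning strategy in $G_k$.*

*Proof.* Expand $M$ to a countable language with built-in Skolem functions, and enumerate the terms of this language. Types below are complete types over the empty set in the expanded theory. Hulls are Skolem hulls.

*Step 1: a finite tree of types.* For a type $p(x_1,\dots,x_l)$ with $l\ge1$, let $h(p)\le l$ be least such that $p$ contains an equation $x_l=f(x_1,\dots,x_{h(p)})$ for some term $f$. Let $f_p$ be the first such term.

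By downward recursion on $l\le k$, choose for each $l$-type $p$ a formula $\theta_p\in p$. If $l<k$, also choose a finite set $\mathrm{Ch}(p)$ of $(l+1)$-types extending $p$. We require:

- (α) $\theta_p$ decides all $\Delta$-relations among $x_1,\dots,x_l$;
- (β) if $l\ge1$, then $\theta_p$ implies $x_l=f_p(x_1,\dots,x_{h(p)})$;
- (γ) if $l<k$, then $\theta_p$ implies $\forall x_{l+1}\bigvee_{p'\in\mathrm{Ch}(p)}\theta_{p'}$.

To obtain (γ), note that the formulas $\theta_{p'}$ cover the compact space of extensions of $p$. Choose a finite subcover. The formula displayed in (γ) then belongs to $p$.

Start from the unique 0-type and iterate Ch. Let $P$ be the finite set of types of positive length so obtained.

*Step 2: realizing the tree.* A *node* is either the root or a pair $\mu=(p,\nu)$, where $p\in P$ has length $l$ and $\nu\in\mathbb Q^l$. Its ancestors are obtained by restricting both coordinates. The *origin* of $\mu$ is its restriction to length $h(p)$.

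We choose elements $e(\mu)$ for the non-root nodes. Write $\bar e(\mu)$ for the tuple of elements along the branch up to $\mu$. We require:

- (A) $\bar e(p,\nu)$ realizes $p$;
- (B) nodes with different origins carry different elements.

Work in a sufficiently saturated model. Enumerate the nodes in order type $\omega$, with parents before children. At $\mu=(p,\nu)$, with parent $\mu^-$, let $N$ be the hull of $\bar e(\mu^-)$. Since $N$ is an elementary submodel, $p(\bar e(\mu^-),x)$ is finitely satisfiable in $N$. Extend it to a type over all previously chosen elements that is still finitely satisfiable in $N$, and let $e(\mu)$ realize this type. This gives (A).

Suppose $b=f(\bar e(\mu^-),e(\mu))$ also lies in the hull of $\bar e(\mu')$ for an earlier node $\mu'$. Finite satisfiability gives $b=f(\bar e(\mu^-),n)$ for some $n\in N$, so $b\in N$. Hence an element that lies in the hull at a node, but not in the hull at its parent, lies in no earlier hull. The origin of any node $\mu$ is therefore the first node in the enumeration whose hull contains $e(\mu)$. This gives (B).

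For $\nu\in\mathbb Q^k$ and $p\in P$ of length $l$, put $e_p(\nu)=e(p,\nu{\restriction}l)$. We can also require:

- (C) the family $(e_p)_{p\in P}$ is homogeneous.

To see this, colour each pair $\nu<_{\rm lex}\nu'$ by the order relations between the elements $e_p(\nu)$ and $e_{p'}(\nu')$. Finitely many instances of (A)–(C) mention only a finite subtree of $\mathbb Q^{\le k}$. Embed that subtree into one given by Lemma 12, preserving levels, splitting and lexicographic order. Pulling the elements back satisfies those instances. By compactness, (A)–(C) hold together in a countable model $M^*$ of the expanded theory.

*Step 3: the map $\lambda$.* Call a node $(p,\nu)$ of length $l$ *active* if $M\models\theta_p(\ell(\nu_1),\dots,\ell(\nu_l))$. The root is active. For every other active node, put
$$\lambda(e(p,\nu))=\ell(\nu_l).$$

We check that this is well defined. Suppose active nodes $(p,\nu)$ and $(p',\nu')$ carry the same element $b$. By (B) they have the same origin $o$, of length $h$ say. By (A), both $f_p$ and $f_{p'}$ are the first term $f(x_1,\dots,x_h)$ with $f(\bar e(o))=b$, so they are equal. By (β), both proposed values of $\lambda(b)$ equal $f_p^M(\ell(\nu_1),\dots,\ell(\nu_h))$.

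Extend $\lambda$ arbitrarily to $M^*$.

*Step 4: the strategy.* Apply Lemma 11 with $I=\emptyset$. We obtain a full $Z\subseteq\mathbb Q^k$ and a total valuation $\Gamma$ that is correct at all $e_p(\nu)$ with $\nu\in Z$.

Starting at the root, player II maintains an active node $(p,\nu)$ such that $\nu$ extends to a member of $Z$ and the labels of $\nu$ are the moves of I. When I plays $a$, fullness supplies $q$ with $\ell(q)=a$ such that $\nu^\frown q$ extends to a member of $Z$. By (γ), some node $(p',\nu^\frown q)$ with $p'\in\mathrm{Ch}(p)$ is active. She moves to it and answers $e(p',\nu^\frown q)$. Her moves are legal by the choice of $\lambda$ and $\Gamma$, and she wins by (α) and (A). ∎

### 3.4 Proof of Proposition 8

Discard the Skolem functions, and regard $(M,M^*,\lambda,\Gamma)$ as a two-sorted structure in a finite language. The following conditions are first-order:

- both sorts satisfy the complete theory of the original $M$;
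- $\Gamma$ commutes with ¬ and ∨, contains all tautologies of $M^*$, and satisfies (4);
- for each standard $k$, player II wins $G_k$.

By Lemma 13 they are finitely satisfiable. So they have a countable recursively saturated model, which we again call $(M,M^*,\lambda,\Gamma)$.

Let $W_k(\bar a,\bar i)$ be the formula saying that $(\bar a,\bar i)$ is a legal position from which II can win with $k$ more rounds. Then $W_{k+1}$ implies $W_k$, and the empty position satisfies every $W_k$. If $(\bar a,\bar i)$ satisfies every $W_k$ and $a\in M$, then
$$\{W_k(\bar a^\frown a,\ \bar i^\frown y):k\in\omega\}$$
is a finitely satisfiable recursive type, so it is realized. Running through an enumeration of $M$, we obtain a map $\iota:M\to M^*$ such that:

- $\iota$ preserves the relations in $\Delta$;
- $\lambda\circ\iota$ is the identity;
- $\Gamma$ is correct at every element of $\iota(M)$.

Let $T$ be the set of sentences $\varphi$ of $M$ with $\iota(\varphi)\in\Gamma$. Since $\iota$ preserves $\Delta$, the set $T$ commutes with ¬ and ∨ and contains all tautologies. Since $\Gamma$ is correct at $\iota(0)=0$,
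$$R(c_{a_1},\dots,c_{a_n})\in T\iff M\models R(\lambda\iota a_1,\dots,\lambda\iota a_n)\iff M\models R(a_1,\dots,a_n).$$

Finally, let $\exists v\varphi$ be a sentence of $M$ of depth $d$. Its image is $\exists(\iota v)(\iota\varphi)$, which has depth $\iota(d)$. Correctness at $\iota(d)$, followed by (4) with $j=\iota(\lambda i)$, gives
$$\begin{aligned}
\exists v\varphi\in T&\iff(\iota\varphi)(c_i)\in\Gamma\text{ for some }i\in M^*\\
&\iff(\iota\varphi)(c_{\iota a})\in\Gamma\text{ for some }a\in M\\
&\iff\varphi(c_a)\in T\text{ for some }a\in M.
\end{aligned}$$
This proves Proposition 8, and with it Theorem 2. ∎
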